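\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Full Implementation in Nonatomic Games:\\ Exact Conditions and the Optimal Number of Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which outcomes of a monotone nonatomic Bayesian game can be implemented in all equilibria by signals sent to finitely many populations. In a strictly monotone game, with or without a potential, they are exactly the Bayes correlated Wardrop equilibria with finite support whose binding obedience constraints are preserved by every $\Q$-linear transformation of the flows. For a larger class, which contains all games with a weakly concave potential, we characterize both exact and approximate full implementation of outcomes. Finally, in strictly monotone games, a bounded number of flows with denominator $N$ and positive coordinates bounded away from zero can be implemented with $(2+o(1))\log N/\log\log N$ populations. This count is optimal, including the constant $2$.

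\medskip\noindent\textsc{Keywords}: Bayes correlated equilibrium, full implementation, information design, monotone games, nonatomic games, potential games.
\end{abstract}

\section{Introduction}

An information designer who cannot choose among equilibria needs her target to arise in all of them. \citet{KST}, henceforth KST, study this problem in symmetric games with a continuum of players. The designer divides the players into finitely many populations and sends one signal to each. The main result of KST (their Theorem~5.5) assumes a strictly concave potential in every state. It says that each Bayes correlated Wardrop equilibrium (BCWE) with finite support and rational flows is fully implemented by direct recommendations, and that every other BCWE is fully implemented approximately. The construction uses $N$ populations for flows with denominator $N$. When the potential is only weakly concave, KST implement the expected total payoff, but not the outcome.

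This paper replaces their sufficient conditions with necessary and sufficient ones, and finds the asymptotically optimal number of populations.

We begin with rationality, which is not necessary but cannot simply be dropped. Call a BCWE with finite support \emph{balanced} if each binding obedience constraint still holds with equality after any $\Q$-linear map is applied to the flows, payoffs being held fixed. In every game, the balanced BCWE are exactly the equilibrium outcomes of finite information structures (Theorem~\ref{th:partial}). In a strictly monotone game, which need not have a potential, they are exactly the fully implementable outcomes (Theorem~\ref{th:full}). Monotonicity is essential: any payoff function that violates it can be paired with a state having a strictly concave potential so that full implementation fails (Proposition~\ref{pr:domain}).

We then treat paramonotone games, a class that includes all games with a weakly concave potential. Here an outcome can be fully implemented if and only if one of an explicit family of direct information structures does it (Theorem~\ref{th:full}). It can be fully implemented approximately if and only if it is a BCWE that is invariant under the reassignments of actions that no BCWE deters (Theorem~\ref{th:approx}). If, for instance, each action is strictly dominant in some state, then every BCWE passes the second test.

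Our last result is quantitative. With unequal sizes, $K$ populations suffice for all denominators up to $(K/9)^{K/2}$ when $K$ is large. In Lipschitz, strongly monotone games, they approximate the designer's payoff from any BCWE with error $O((9/K)^{K/2})$ (Theorem~\ref{th:count}). Both statements become false if $9$ is replaced by $3$, even when indirect signals are allowed (Proposition~\ref{pr:lower}). We do not determine the best constant between these two values; it affects the number of populations only at lower order.

\subsection{Related Literature}

BCWE adapts the solution concept of \citet{BM} to nonatomic games \citep{KSTb}. Information structures with finitely many populations come from \citet{WAO}. In congestion games, \citet{Mas} obtains implementation results with infinite information structures. \citet{ACC} prove a revelation principle and uniqueness of equilibrium link flows for signals addressed individually to a continuum of users. Their device, a random rotation of the users, recommends any flow exactly. Thus the arithmetic obstruction found here belongs to the finite structures used by KST. For binary-action supermodular games with finitely many players, full implementation is studied by \citet{MOT}.

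The passage from monotonicity to uniqueness is classical \citep{Ros}; see \citet{HS} for population games and \citet{Ui} for Bayesian games. For paramonotone operators see \citet{Ius}. Using $\Q$-linear maps to obstruct a finite decomposition goes back to \citet{Deh}. Constraints that bind in all correlated equilibria are central to the dual reduction of \citet{Mye}.

Our population sizes are related to ill-conditioned binary matrices \citep{Has,AV}, which \citet{HIPT} apply to win-lose games. Two recent preprints construct small binary linear systems with a prescribed denominator \citep[Theorem~5.2]{Pa} or a prescribed coordinate \citep[Lemma~6.8]{Pb}, the second by means of Hadamard blocks. The arithmetic part of Proposition~\ref{pr:sizes} is of the same kind, and we claim no novelty for it. The additional requirement here is that one vector of sizes serve several flows, and that every population receive each recommendation with exactly the prescribed probability.

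\subsection{Organization of the Paper}

Section~\ref{se:model} sets up the model and Section~\ref{se:examples} gives two examples. Sections~\ref{se:partial} and~\ref{se:full} characterize partial and full implementation. Section~\ref{se:count} counts populations. The appendix lists the main symbols.

\subsection{Notation}

We write $\Delta(\cdot)$ for the set of probability measures on a set, with the weak topology. The Euclidean norm is $|\cdot|$ and the all-ones vector is $\one$. The indicator of an event is $\one\{\cdot\}$. A vector \emph{has denominator} $N$ if its coordinates are multiples of $1/N$. Flows are row vectors, and $Q_a$ is row $a$ of a matrix $Q$.

\section{The Model}\label{se:model}

A \emph{game} $\Gamma$ consists of a finite action set $A$, a finite state set $\Theta$ with a full-support prior $p$, and a continuous payoff map $u\colon\Y\times\Theta\to\R^A$. Here $\Y=\Delta(A)$ is the set of \emph{flows} of a unit mass of players. An \emph{outcome} is a map $\mu\colon\Theta\to\Delta(\Y)$. We write $\E_\mu$ for expectation when $\theta$ has law $p$ and $Y$ has conditional law $\mu(\cdot\mid\theta)$.

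\begin{definition}
An outcome $\mu$ is a \emph{BCWE} if, for all $a,b\in A$,
\[
S_{ab}(\mu):=\E_\mu\bigl[Y_a\,(u_a-u_b)(Y,\theta)\bigr]\ge0 .
\]
The constraint $(a,b)$ \emph{binds} if $S_{ab}(\mu)=0$.
\end{definition}

The set of BCWE is convex and compact.

\begin{definition}
An \emph{information structure} consists of finitely many populations $k=1,\dots,K$ with positive sizes $\gamma^k$ summing to one, a finite type set for each population, and a law of the type profile $\tau=(\tau^k)_k$ in each state. All members of population $k$ observe $\tau^k$. The structure is \emph{direct} if types are actions.
\end{definition}

We discard types of probability zero, and we regard types of different populations as distinct. A \emph{profile} $g$ gives each type $t$ of population $k$ a vector $g_t\in\R^A_+$ of mass $\gamma^k$. Type $t$ \emph{uses} $a$ if $g_{t,a}>0$. The \emph{total flow} of $g$ is $Y=\sum_k g_{\tau^k}$, and its outcome is the law of $Y$ given $\theta$. In a direct structure, the \emph{obedient} profile puts all the mass of each type on the recommended action. For a type $t$ of population $k$, let
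\[
G_t(a,b)=\E\bigl[\one\{\tau^k=t\}\,(u_a-u_b)(Y,\theta)\bigr].
\]
Action $a$ is a \emph{best response} of $t$ to $Y$ if $G_t(a,b)\ge0$ for all $b$. A \emph{Bayesian Wardrop equilibrium} (BWE) is a profile in which types use only best responses. One exists by Kakutani's theorem.

Let $g$ be a BWE with total flow $Y$ and outcome $\mu$. Summing over types shows that the total flow $X$ of any other profile satisfies
\begin{equation}\label{eq:vi}
\E\ip{Y-X}{u(Y,\theta)}\ge0 .
\end{equation}
Moreover, $S_{ab}(\mu)=\sum_t g_{t,a}G_t(a,b)$ is a sum of nonnegative terms. Hence $\mu$ is a BCWE, and
\begin{equation}\label{eq:indiff}
\text{if $(a,b)$ binds and $t$ uses $a$, then } G_t(a,b)=0 .
\end{equation}

\begin{definition}
An information structure \emph{fully implements} $\mu$ if all its BWE have outcome $\mu$. An outcome $\mu$ is \emph{approximately fully implementable} if there is a sequence of information structures along which every selection of BWE outcomes converges to $\mu$.
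\end{definition}

\section{Examples}\label{se:examples}

Both examples are entry games with $\Theta=\{0,1\}$. Action $a$ is staying out and pays $0$, and action $b$ is entering. Both games have a strictly concave potential in each state.

\begin{example}[Entry up to indifference]\label{ex:r}
Fix $r\in(0,1)$. The states are equally likely, and
\[
u_b(y,0)=r-1-y_b,\qquad u_b(y,1)=1+r-y_b .
\]
Under the outcome $\mu_r$, the mass of entrants is $y^r_b(0)=r$ in state $0$ and $y^r_b(1)=1$ in state $1$. Entrants earn $-1$ and $r$, respectively. Thus $S_{ba}(\mu_r)=0$ and $S_{ab}(\mu_r)=(1-r)/2$, so $\mu_r$ is a BCWE. We shall see that it can be implemented if and only if $r$ is rational.
\end{example}

\begin{example}[Entry with uncertain cost]\label{ex:cournot}
In Example~3.2 of KST, $p(1)=q$ and $u_b(y,\theta)=1-y_b-\theta$. They show that total profit is maximized by the BCWE with
\[
y_a(0)=\sqrt q/2,\qquad y_a(1)=(1+\sqrt q)/2,
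\]
at which $(a,b)$ binds. They implement it exactly when $\sqrt q$ is rational, and approximately otherwise. We shall see that, when $\sqrt q$ is irrational, it is not a BWE outcome of any information structure.
\end{example}

\section{Partial Implementation}\label{se:partial}

\begin{definition}
A BCWE $\mu$ is \emph{balanced} if it has finite support and, for every binding constraint $(a,b)$ and every $\Q$-linear map $\phi\colon\R\to\R$,
\begin{equation}\label{eq:bal}
\E_\mu\bigl[\phi(Y_a)\,(u_a-u_b)(Y,\theta)\bigr]=0 .
\end{equation}
\end{definition}

This is a finite test. Let $1,\beta_1,\dots,\beta_d$ be a basis of the $\Q$-span of $1$ and the coordinates of the flows in the support. Write
\begin{equation}\label{eq:expand}
Y=Y^0+\sum_{l=1}^d\beta_lY^l,
\end{equation}
where each $Y^l$ is a rational vector determined by $Y$. Then \eqref{eq:bal} says that $\E_\mu[Y^l_a(u_a-u_b)(Y,\theta)]=0$ for $l=0,\dots,d$. A BCWE with finite support is therefore balanced if its flows are rational. It is also balanced, whatever its flows, if it is \emph{strictly obedient}, that is, if $S_{ab}>0$ whenever $b\neq a$ and $\E_\mu Y_a>0$.

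\begin{theorem}\label{th:partial}
In every game, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is a BWE outcome of some information structure;
\item[(ii)] $\mu$ is a balanced BCWE;
\item[(iii)] $\mu$ is the outcome of an obedient BWE of a direct information structure.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). Suppose that $\mu$ is the outcome of a BWE $g$. It is a BCWE with finite support. Since $Y_a$ is the sum of the numbers $g_{t,a}$ over the realized types, the left side of \eqref{eq:bal} equals $\sum_t\phi(g_{t,a})G_t(a,b)$. If $(a,b)$ binds, every term vanishes by \eqref{eq:indiff}. Thus (i) implies (ii).

Assume (ii). Choose finitely many points $\beta^j\in\Q^d$ and positive weights $\alpha_j$, summing to one, such that $\sum_j\alpha_j\beta^j=\beta$. The \emph{mesh} $\max_j|\beta^j-\beta|$ can be made arbitrarily small. Put
\[
X^j=Y^0+\sum_l\beta^j_lY^l,\qquad\text{so that}\qquad \sum_j\alpha_jX^j=Y .
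\]
By linear independence over $\Q$, the coordinates of $Y^0$ sum to one, those of each other $Y^l$ sum to zero, and $Y_a=0$ forces $Y^l_a=0$ for all $l$. Hence, for small mesh, $X^j$ is a rational flow with the same support as $Y$. By balance and continuity, for small mesh we also have
\begin{equation}\label{eq:block}
\E_\mu\bigl[X^j_a(u_a-u_b)(Y,\theta)\bigr]\quad\text{is zero if $(a,b)$ binds, and positive otherwise.}
\end{equation}

Let $N$ be a common denominator of all values of all the $X^j$. Form one block for each $j$, made of $N$ populations of size $\alpha_j/N$. Draw $(\theta,Y)$ according to $p$ and $\mu$. In block $j$, recommend each action $a$ to $NX^j_a$ populations, uniformly at random and independently across blocks. The obedient total flow is $Y$. Given $(\theta,Y)$, a population in block $j$ is told $a$ with probability $X^j_a$. So obedience is a BWE by \eqref{eq:block}.
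\end{proof}

We call the structures built in this proof \emph{canonical} for $\mu$. When the flows are rational, one block suffices, the mesh is zero, and we recover the structure of KST.

In Example~\ref{ex:r}, balance means $\phi(r)=r\phi(1)$ for all $\phi$, which holds exactly when $r$ is rational. In Example~\ref{ex:cournot} with $\sqrt q$ irrational, take $\phi(1)=1$ and $\phi(\sqrt q)=0$. The left side of \eqref{eq:bal} is then $q(1-\sqrt q)/4\neq0$.

\section{Monotone Games and Full Implementation}\label{se:full}

\subsection{Monotone Games}

Let
\[
M_\theta(y,z)=\ip{y-z}{u(z,\theta)-u(y,\theta)},
\]
and write $y\sim_\theta z$ if $u(y,\theta)-u(z,\theta)$ is a multiple of $\one$. Equivalent flows give players the same incentives, and they satisfy $M_\theta(y,z)=0$.

\begin{definition}
A game is \emph{monotone} if $M_\theta\ge0$ for every $\theta$. A monotone game is \emph{paramonotone} if $M_\theta(y,z)=0$ implies $y\sim_\theta z$, and \emph{strictly monotone} if $M_\theta(y,z)=0$ implies $y=z$.
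\end{definition}

A \emph{potential} in state $\theta$ is a continuously differentiable function on a neighborhood of $\Y$ whose gradient on $\Y$ is $u(\cdot,\theta)$. Monotonicity does not require one. For instance, adding a skew-symmetric linear map to $u$ leaves $M_\theta$ unchanged but generally destroys the potential. The following standard fact shows that our classes contain those of KST.

\begin{lemma}
A game with a potential that is concave on $\Y$ in each state is paramonotone. If the potentials are strictly concave, it is strictly monotone.
\end{lemma}

\begin{proof}
Fix the state and omit it. Let $\Phi$ be the potential and $\ell_y$ its tangent affine function at $y$. Then
\[
M(y,z)=(\ell_z-\Phi)(y)+(\ell_y-\Phi)(z).
\]
Both terms are nonnegative, and they are positive under strict concavity if $y\ne z$. If $M(y,z)=0$, then $y$ minimizes $\ell_z-\Phi$ on $\Y$, so $\ip{u(z)-u(y)}{x-y}\ge0$ for all $x\in\Y$. Symmetrically, $\ip{u(z)-u(y)}{x-z}\le0$. These two inner products differ by $M(y,z)=0$, so both vanish for all $x$. Hence $y\sim z$.
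\end{proof}

\begin{lemma}\label{le:set}
Let $\Gamma$ be paramonotone, and let $g$ be a BWE of some information structure, with total flow $Y$.
\begin{enumerate}
\item[(i)] The equivalence classes of $\sim_\theta$ are convex.
\item[(ii)] A profile $h$ with total flow $Z$ is a BWE if and only if $Z\sim_\theta Y$ almost surely and $h$ uses only best responses to $Y$.
\item[(iii)] If all BWE have the same outcome, they all have total flow $Y$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y\sim_\theta z$ and $x=(1-s)y+sz$ with $0<s<1$. Put $c=\ip{y-z}{u(x,\theta)-u(y,\theta)}$. Then $M_\theta(y,x)=sc$ and $M_\theta(z,x)=-(1-s)c$. So $c=0$ and $x\sim_\theta y$.

(ii) If $h$ is a BWE, adding \eqref{eq:vi} for $g$ and for $h$ gives $\E M_\theta(Y,Z)\le0$. So $Z\sim_\theta Y$ almost surely. Whenever this equivalence holds, best responses to $Y$ and to $Z$ coincide. This proves both directions.

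(iii) If $h$ is a BWE, so is $(g+h)/2$, by (i) and (ii). Hence $Y$, $Z$ and $(Y+Z)/2$ have the same second moment, which forces $\E|Y-Z|^2=0$.
\end{proof}

In a direct structure, we describe a profile by stochastic matrices $Q^k$. Population $k$, when told $a$, splits in the proportions $Q^k_a$. If it is never told $a$, we let $Q^k_a$ be the unit mass on $a$. The next estimate does not depend on the number of populations.

\begin{lemma}\label{le:fair}
Draw $(\theta,Y)$ from a BCWE $\nu$, and then draw recommendations such that $\Prob(\tau^k=a\mid\theta,Y)=Y_a$ for all $k$ and $a$. Let $X$ be the obedient total flow. Let $(Q^k)$ be any BWE, with total flow $Z$, and put $Q=\sum_k\gamma^kQ^k$. Then
\[
\sum_{a,b}Q_{ab}S_{ab}(\nu)+\E M_\theta(Y,Z)\le\E\ip{Y-X}{u(Z,\theta)-u(Y,\theta)} .
\]
\end{lemma}

\begin{proof}
The assumption on the recommendations gives $\E\ip{X-Z}{u(Y,\theta)}=\sum_{a,b}Q_{ab}S_{ab}(\nu)$. By \eqref{eq:vi}, $\E\ip{Z-X}{u(Z,\theta)}\ge0$. Therefore
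\[
\sum_{a,b}Q_{ab}S_{ab}(\nu)\le\E\ip{Z-X}{u(Z,\theta)-u(Y,\theta)} .
\]
Now write $Z-X=(Z-Y)+(Y-X)$.
\end{proof}

\subsection{Full Implementation}

\begin{theorem}\label{th:full}
Let $\mu$ be an outcome of $\Gamma$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is strictly monotone, $\mu$ is fully implementable if and only if it is a balanced BCWE. In that case every canonical structure fully implements it.
\item[(b)] If $\Gamma$ is paramonotone, $\mu$ is fully implementable if and only if it is a balanced BCWE that is fully implemented by all its canonical structures of sufficiently small mesh.
\end{enumerate}
\end{theorem}

Part (b) is a revelation principle for full implementation. For rational flows it says that if the structure of KST fails, then every structure fails. The idea of the proof is that any structure with outcome $\mu$ can be cut into blocks that imitate the canonical ones, so that unwanted equilibria can be copied into it.

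\begin{proof}
In a strictly monotone game, the classes of $\sim_\theta$ are singletons. So (a) follows from Theorem~\ref{th:partial} and Lemma~\ref{le:set}(ii). In (b), sufficiency is immediate.

Suppose that a structure $\mathcal J$ fully implements $\mu$, and let $g$ be one of its BWE. By Theorem~\ref{th:partial}, $\mu$ is balanced. Write $\omega=(\theta,Y)$. This pair has the same law in $\mathcal J$ under $g$ as in any canonical structure under obedience.

\smallskip\noindent\emph{Step 1: cutting $\mathcal J$ into blocks.}
Extend $1,\beta_1,\dots,\beta_d$ to a basis of the $\Q$-span of these numbers and all the $g_{t,a}$. Given a canonical structure, let $\phi_j$ be the $\Q$-linear map on this span that sends each $\beta_l$ to $\beta^j_l$ and fixes the other basis elements. Put $g^j_t=\phi_j(g_t)$, coordinate by coordinate. If the mesh is small enough, $g^j_t$ is nonnegative and has the same support as $g_t$. Furthermore,
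\[
\sum_j\alpha_jg^j_t=g_t,\qquad \sum_kg^j_{\tau^k}=X^j .
\]
Fix such a canonical structure and one of its BWE $(Q^k)$, with total flow $Z$. We must show that $Z=Y$.

\smallskip\noindent\emph{Step 2: the conditional mean of $Z$ is $Y$.}
By Lemma~\ref{le:set}(ii) and \eqref{eq:block}, we have $Z\sim_\theta Y$, and $Q^k_{ab}>0$ only if $(a,b)$ binds. Let $\bar Q^j$ be the average of the $Q^k$ over block $j$. Then
\[
\bar Z(\omega):=\E[Z\mid\omega]=\sum_j\alpha_jX^j\bar Q^j ,
\]
and $\bar Z\sim_\theta Y$ by Lemma~\ref{le:set}(i). In $\mathcal J$, consider the profile $h_t=\sum_j\alpha_jg^j_t\bar Q^j$. Its total flow is $\bar Z(\omega)$, and by \eqref{eq:indiff} it uses only best responses to $Y$. So it is a BWE, and Lemma~\ref{le:set}(iii) gives $\bar Z=Y$.

Let $V(\omega)$ be the span of the differences between the values that $Z$ takes given $\omega$. The mean $Y$ lies in the relative interior of the convex hull of these values. Hence, for every $v\in V(\omega)$ and all small $\epsilon$,
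\begin{equation}\label{eq:flat}
Y+\epsilon v\text{ is a flow equivalent to }Y .
\end{equation}

\smallskip\noindent\emph{Step 3: $Z$ is constant given $\omega$.}
Take two populations $k,l$ of one block $j$, and let $D=Q^k-Q^l$. Swapping their recommendations $a$ and $b$ changes $Z$ by a nonzero multiple of $D_a-D_b$. Thus
\begin{equation}\label{eq:swap}
D_a-D_b\in V(\omega)\qquad\text{whenever } Y_a>0\text{ and }Y_b>0 .
\end{equation}
Given $\omega$, such swaps connect all possible recommendation profiles. Suppose that $Z$ is not constant given some $\omega_0$. Then we can fix $k,l$ such that $D_a\neq D_b$ for two actions $a,b$ that have positive flow at $\omega_0$.

Every row of $D$ sums to zero. If a type $t$ of $\mathcal J$ uses $c$ under $g$, the support of $D_c$ lies in that of $\bar Q^j_c$, hence in that of $h_t$. So small multiples of $D_c$, of either sign, can be added to $h_t$ without changing its mass or its support. There are two cases.

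Suppose first that some type $t$ uses, under $g$, two actions $c,c'$ with $D_c\ne D_{c'}$. Add $\epsilon(D_c-D_{c'})$ to $h_t$ and leave the other types unchanged.

Otherwise, each type $t$ has a well-defined row $D_{(t)}$, common to all the actions that it uses under $g$. At a type profile that yields $\omega_0$, two populations have different rows. Add $\epsilon D_{(t)}$ to $h_t$ for every type of the first population, and subtract $\epsilon D_{(t)}$ from $h_t$ for every type of the second.

In both cases, the change in total flow lies in $V(\omega)$ almost surely, by \eqref{eq:swap}, and it is nonzero with positive probability. By \eqref{eq:flat} and Lemma~\ref{le:set}(ii), the new profile is a BWE of $\mathcal J$ for small $\epsilon>0$. This contradicts Lemma~\ref{le:set}(iii). Hence $Z=\bar Z=Y$.
\end{proof}

For a strictly obedient BCWE, Lemma~\ref{le:set}(ii) and \eqref{eq:block} force every $Q^k$ to be the identity. So in a paramonotone game, every strictly obedient BCWE with finite support is fully implementable.

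We turn to approximate implementation. For a stochastic matrix $Q$ and a BCWE $\nu$, let $\nu Q$ be the outcome obtained by replacing $Y$ with $YQ$, and put
\[
\ell(\nu,Q)=\sum_{a,b}Q_{ab}S_{ab}(\nu)+\E_\nu M_\theta(Y,YQ).
\]
In a monotone game both terms are nonnegative. Call $Q$ \emph{neutral} if $\ell(\nu,Q)=0$ for every BCWE $\nu$. The identity is neutral, and so is the exchange of two duplicate actions. Neutrality is a property of the game alone.

\begin{theorem}\label{th:approx}
In a paramonotone game, an outcome $\mu$ is approximately fully implementable if and only if it is a BCWE and $\mu Q=\mu$ for every neutral $Q$. Direct information structures suffice.
\end{theorem}

In a strictly monotone game, $\ell(\mu,Q)=0$ implies $YQ=Y$ almost surely, so every BCWE qualifies. Every BCWE also qualifies if, for each pair $a\ne b$, some BCWE has $S_{ab}>0$, because then only the identity is neutral. This is the case when each action is strictly dominant in some state, as one sees by revealing the state.

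\begin{proof}
Let $Q$ be neutral, and let $g$ be a BWE of any structure, with outcome $\nu$. Since $\ell(\nu,Q)=0$, we have $YQ\sim_\theta Y$ almost surely, and $Q_{ab}>0$ only if $(a,b)$ binds. By \eqref{eq:indiff} and Lemma~\ref{le:set}(ii), the profile $(g_tQ)_t$ is a BWE, with outcome $\nu Q$. So if $\mu$ is approximately fully implementable, there are BCWE $\nu_n$ with $\nu_n\to\mu$ and $\nu_nQ\to\mu$. Hence $\mu$ is a BCWE and $\mu Q=\mu$.

Conversely, let $(\nu_i)_{i\ge1}$ be dense in the set of BCWE, and put $\nu^*=\sum_i2^{-i}\nu_i$. The function $\ell(\cdot,Q)$ is continuous, affine and nonnegative. So $\ell(\nu^*,Q)=0$ implies that $Q$ is neutral. Fix $\epsilon\in(0,1)$ and let $\nu=(1-\epsilon)\mu+\epsilon\nu^*$. Then $\ell(\nu,Q)=0$ also implies that $Q$ is neutral.

Take $K$ populations of equal size. Draw $(\theta,Y)$ from $\nu$, and then draw their recommendations independently from the distribution $Y$. For any BWE, in the notation of Lemma~\ref{le:fair}, conditional independence gives
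\[
\E|X-Y|^2\le1/K,\qquad \E|Z-YQ|^2\le1/K .
\]
Consider any sequence of such BWE with $K\to\infty$, and pass to a subsequence along which $Q$ converges to some $Q^\infty$. The outcomes converge to $\nu Q^\infty$. Since $u$ is bounded and uniformly continuous, Lemma~\ref{le:fair} gives $\ell(\nu,Q^\infty)=0$. So $Q^\infty$ is neutral, and
\[
\nu Q^\infty=(1-\epsilon)\mu+\epsilon\,\nu^*Q^\infty .
\]
Thus, for $K$ large, every BWE outcome is within $2\epsilon$ of $\mu$ in L\'evy--Prokhorov distance, in each state. Let $\epsilon\to0$.
\end{proof}

Theorems~\ref{th:full} and~\ref{th:approx} do not cover games that are monotone without being paramonotone. Beyond monotone payoffs, however, the theorem of KST cannot be extended by a state-by-state condition.

\begin{proposition}\label{pr:domain}
Let $v\colon\Y\to\R^A$ be continuous and not monotone. There is a two-state game, with payoffs $v$ in one state and a strictly concave potential in the other, in which some BCWE supported on a single rational flow is not fully implementable.
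\end{proposition}

\begin{proof}
Choose rational flows $y,z$ such that $d=z-y$ and $e=v(z)-v(y)$ satisfy $\ip de>0$. At least one of $v(y)$ and $v(z)$ is not a multiple of $\one$; by symmetry, say $v(y)$. The linear map
\[
Wx=x-\frac{\ip dx}{|d|^2}\,d+\frac{\ip ex}{\ip de}\,e
\]
is symmetric and positive definite, and $Wd=e$. Take two equally likely states, with
\[
u(x,0)=v(x),\qquad u(x,1)=-v(y)-W(x-y).
\]
State $1$ has a strictly concave potential. The average of the two payoff vectors vanishes at both $y$ and $z$. So the constant flow $y$ is a BCWE at which all constraints bind.

Suppose that it is a BWE outcome, and let type $t$ use $a$. Choose $b$ with $v_b(y)\neq v_a(y)$. By \eqref{eq:indiff}, type $t$ assigns probability $1/2$ to each state. This holds for all types. Therefore the profile in which every type splits in the proportions $z$ is also a BWE.
\end{proof}

\section{The Optimal Number of Populations}\label{se:count}

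\begin{theorem}\label{th:count}
Let $\Gamma$ be strictly monotone.
\begin{enumerate}
\item[(a)] Fix $s\ge1$ and $\delta>0$. There is $K_0$, depending only on $|A|$, $s$ and $\delta$, such that the following holds for $K\ge K_0$. Let $\mu$ be a BCWE supported on at most $s$ flows, whose positive coordinates are at least $\delta$, with a common denominator $N\le(K/9)^{K/2}$. Then a direct structure with at most $K$ populations fully implements $\mu$.
\item[(b)] Suppose that $u$ is Lipschitz and that $M_\theta(y,z)\ge c|y-z|^2$ for some $c>0$. Let $\mu$ be any BCWE and let $\psi\colon\Y\times\Theta\to\R$ be Lipschitz. There is $C$ such that, for all large $K$, some direct structure with at most $K$ populations has a unique BWE outcome $\mu^*$, and
\[
\Bigl|\int\psi(y,\theta)\,d\mu(y\mid\theta)-\int\psi(y,\theta)\,d\mu^*(y\mid\theta)\Bigr|\le C\,(9/K)^{K/2}\qquad\text{for all }\theta .
\]
\end{enumerate}
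\end{theorem}

The game of Example~\ref{ex:r} satisfies these assumptions. In that game, define the \emph{error} of a BWE with total flow $Z$ as $\max_\theta\E[\,|Z_b-y^r_b(\theta)|\mid\theta]$. This is the error in (b) for $\psi(y,\theta)=|y_b-y^r_b(\theta)|$.

\begin{proposition}\label{pr:lower}
Consider Example~\ref{ex:r} and arbitrary information structures with at most $K$ populations.
\begin{enumerate}
\item[(a)] For all large $K$, if $r$ is rational with least denominator greater than $(K/3)^{K/2}$, then no BWE has outcome $\mu_r$.
\item[(b)] For every $r$ in a residual subset of $(0,1)$, there are infinitely many $K$ for which every BWE has error greater than $(3/K)^{K/2}$.
\end{enumerate}
\end{proposition}

Hence $(2+o(1))\log N/\log\log N$ populations suffice for denominator $N$, and are in general necessary. The same holds for error $\varepsilon$, with $1/\varepsilon$ in place of $N$.

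\subsection{Choosing the Sizes}

Sizes $(\gamma^k)$ \emph{realize} a flow $y$ if there is a random recommendation profile $\tau$ such that, for all $a$ and $k$,
\[
\sum_{k'\colon\tau^{k'}=a}\gamma^{k'}=y_a\ \text{ surely},\qquad \Prob(\tau^k=a)=y_a .
\]
The second condition is what preserves obedience. Clearly, $N$ equal populations realize every flow with denominator $N$.

\begin{proposition}\label{pr:sizes}
Fix $A$, $s$ and $\delta$. For all large $K$, any $s$ flows with positive coordinates at least $\delta$ and a common denominator $N\le(K/9)^{K/2}$ are realized by a single vector of at most $K$ sizes.
\end{proposition}

We use the following unbiased rounding, which is systematic sampling \citep{Mad}. Cut $[0,1)$ into intervals of lengths $y_a$. Let $U$ be uniform on $[0,1)$, and count the points $(U+i)/N$, $0\le i<N$, in each interval. Dividing by $N$ gives a random flow $y'$ with $\E y'=y$ and $Ny'_a\in\{\lfloor Ny_a\rfloor,\lceil Ny_a\rceil\}$. We call $y'$ the \emph{$N$-rounding} of $y$.

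\begin{lemma}\label{le:halve}
For integers $L\ge1$ and $J\ge0$, some vector of $L(J+1)$ sizes realizes every flow with denominator $L2^J$ whose positive coordinates are at least $J/L$.
\end{lemma}

\begin{proof}
For $J=0$, use equal sizes. For $J\ge1$, divide half of the mass into $L$ equal populations, and divide the other half as for $J-1$. Let $y'$ be the $L$-rounding of $y$, and put $y''=2y-y'$. If $y_a=0$, then $y''_a=0$. Otherwise $y''_a\ge y_a-1/L\ge(J-1)/L$. So $y''$ is a flow with denominator $L2^{J-1}$ to which the induction hypothesis applies. Realize $y'$ on the first half and $y''$ on the second. The total flow is $y$, and $\E y'=\E y''=y$.
\end{proof}

To prove Proposition~\ref{pr:sizes}, we encode the flows in about $K$ sizes linked by exact exchanges of mass. We then find recommendations that have the right total flow and almost the right probabilities. Finally, we remove the bias by performing the exchanges with small probabilities.

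\begin{proof}[Proof of Proposition~\ref{pr:sizes}]
Throughout, $K$ is large and implied constants depend only on $|A|$, $s$ and $\delta$. By the prime number theorem for arithmetic progressions, with its classical error term \citep{Dav}, there is a prime $m\equiv3\pmod4$ with
\[
K/\log^2K\le K/2-m\le2K/\log^2K .
\]
Let $B=(m+1)/4$. Then $m\log B=(K/2)\log(K/8)-o(K)$, so $N\le B^m/2$. Let $H$ be a multiple of $N$ in $[B^m/2,B^m)$. Put
\[
J=\lceil6\log_2m\rceil,\quad L=\lceil2J/\delta\rceil,\quad T=L2^J\ge m^6,\quad \kappa=m^4,\quad R=T+6\kappa .
\]
Let $[m]=\{0,\dots,m-1\}$. The translates $D_j$, $j\in[m]$, of the nonzero squares modulo $m$ have the following property \citep{Pal}: each point of $[m]$ lies in $2B-1$ of them, and each pair of distinct points lies in $B-1$ of them.

\smallskip\noindent\emph{Step 1: weights.}
Consider the integer $H$ and the integers $H(Ry_a-\lfloor Ry_a\rfloor)$, for all $a$ and all the given flows $y$. Each such integer $h$ lies in $[0,B^m)$. Write $h$ in base $B$, and write each digit in base $2$. This gives sets $I_l(h)\subseteq[m]$ such that
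\[
h=\sum_{0\le l<\lceil\log_2B\rceil}2^l\sum_{i\in I_l(h)}B^i .
\]
Let $\mathcal F$ consist of $[m]$ and all these sets, so that $|\mathcal F|=O(\log m)$.

We work in a real vector space with a basis of two kinds of symbols. The \emph{pieces} are $\mathbf x_i$, $\mathbf z_j$ ($i,j\in[m]$) and $\mathbf o$. The \emph{units} are $\mathbf s_I$ ($I\in\mathcal F$) and $\mathbf f$. With $\sigma=\sum_{i\in[m]}B^i$, define a linear \emph{weight} $w$ by
\begin{gather*}
w(\mathbf x_i)=B^i,\qquad w(\mathbf z_j)=\sum_{i\in[m]\setminus D_j}B^i,\qquad w(\mathbf o)=6H-(2B+1)\sigma,\\
w(\mathbf s_I)=\sum_{i\in I}B^i,\qquad w(\mathbf f)=H-\sum_{I\in\mathcal F}w(\mathbf s_I).
\end{gather*}
These numbers are nonnegative, because $(2B+1)\sigma\le3B^m\le6H$ and $|\mathcal F|\sigma\le2|\mathcal F|B^{m-1}\le H$. Let $\mathbf p$ be the sum of all pieces and $\mathbf e$ the sum of all units. Each $i$ lies outside $2B$ of the sets $D_j$, so $w(\mathbf p)=6H$. Also $w(\mathbf e)=H$. For the integers $h$ above, put $\mathbf c(h)=\sum_l2^l\mathbf s_{I_l(h)}$. Then $w(\mathbf c(h))=h$ and $\|\mathbf c(h)\|_1<2B$.

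\smallskip\noindent\emph{Step 2: exchanges.}
The \emph{exchanges} are the vectors
\begin{align*}
\rho^1_I&=\sum_{i\in I}\mathbf x_i-\mathbf s_I\quad(I\in\mathcal F),&
\rho^2_j&=\mathbf z_j+\sum_{i\in D_j}\mathbf x_i-\mathbf s_{[m]}\quad(j\in[m]),\\
\rho^3_i&=\mathbf x_{i+1}+\sum_{j\colon i\in D_j}\mathbf z_j-B\mathbf s_{[m]}\quad(0\le i\le m-2),&
\rho^4&=\mathbf e-\mathbf c(H).
\end{align*}
In each exchange, the coefficients of pieces are $0$ or $1$, and those of units are integers of absolute value at most $m$. The property of the sets $D_j$ gives
\begin{equation}\label{eq:mult}
\mathbf x_{i+1}-B\mathbf x_i=\rho^3_i-\sum_{j\colon i\in D_j}\rho^2_j+(B-1)\rho^1_{[m]} .
\end{equation}
The exchanges $\rho^1_I$, $\rho^2_j$ and $\rho^4$ have weight zero by definition. By \eqref{eq:mult}, so does $\rho^3_i$.

\begin{claim}\label{cl:cost}
Every linear combination $\mathbf v$ of units with $w(\mathbf v)=0$ is a combination $\sum_\rho t_\rho\rho$ of exchanges with $\sum_\rho|t_\rho|\le6m^2\|\mathbf v\|_1$.
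\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cost}]
Define the cost of a vector as the least $\sum|t_\rho|$ with which it can be written as $\sum t_\rho\rho$ plus a multiple of $\mathbf x_{m-1}$. Cost is subadditive and absolutely homogeneous. By \eqref{eq:mult}, $\mathbf x_{i+1}-B\mathbf x_i$ costs at most $3B-1\le m$. Since $(m+5)/B\le5$, downward induction shows that each $\mathbf x_i$ costs at most $5$. So each $\mathbf s_I$ costs at most $5m+1\le6m$. Next, $\mathbf f=\rho^4+\mathbf c(H)-\sum_I\mathbf s_I$ costs at most $1+6m(2B+|\mathcal F|)\le6m^2$. Thus $\mathbf v$ costs at most $6m^2\|\mathbf v\|_1$. The multiple of $\mathbf x_{m-1}$ vanishes because $w(\mathbf v)=0$.
\end{proof}

\noindent\emph{Step 3: populations.}
For each piece, create one population whose mass is $\kappa$ times its weight. For each unit, create a group whose mass is $T$ times its weight, and divide the group as in Lemma~\ref{le:halve}. The total mass is $6\kappa H+TH=RH$. Divide all masses by $RH$ and delete those equal to zero. The number of populations is at most
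\[
2m+1+(|\mathcal F|+1)L(J+1)=2m+O(\log^3m)\le K .
\]

\smallskip\noindent\emph{Step 4: recommendations.}
Fix one of the given flows $y$ and an action $a_0$ in its support. Only actions in the support of $y$ are considered below. Define integer combinations of units by
\[
\mathbf q_a=\lfloor Ry_a\rfloor\mathbf e+\mathbf c\bigl(H(Ry_a-\lfloor Ry_a\rfloor)\bigr)\quad(a\neq a_0),\qquad
\mathbf q_{a_0}=R\mathbf e-\sum_{a\neq a_0}\mathbf q_a .
\]
Then $w(\mathbf q_a)=RHy_a$ for all $a$. The vectors $\mathbf v_a=\mathbf q_a-Ry_a\mathbf e$ have weight zero and sum to zero. For $a\ne a_0$ we have $\|\mathbf v_a\|_1\le2B+|\mathcal F|+1\le m$.

Draw an action $a^*$ from $y$, and put
\[
\mathbf n_a=\mathbf q_a+\one\{a^*=a\}\,\kappa(\mathbf p-6\mathbf e).
\]
With $\mathbf g=\kappa\mathbf p+T\mathbf e$, we have
\begin{equation}\label{eq:alloc}
\sum_a\mathbf n_a=\mathbf g,\qquad w(\mathbf n_a)=RHy_a ,
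\end{equation}
and $\E\mathbf n_a=y_a\mathbf g+\mathbf v_a$. At this stage, all pieces belong to $\mathbf n_{a^*}$.

We now remove the bias $\mathbf v_a$. For $a\neq a_0$, write $\mathbf v_a=\sum_\rho t_{a\rho}\rho$ as in Claim~\ref{cl:cost}. For each pair $(a,\rho)$, choose an event of probability $|t_{a\rho}|/\kappa$ and proceed as follows.
\begin{itemize}
\item If $t_{a\rho}>0$, take the event inside $\{a^*=a\}$. On it, transfer $\kappa\rho$ from $\mathbf n_a$ to $\mathbf n_{a_0}$.
\item If $t_{a\rho}<0$, take the event inside $\{a^*=a_0\}$. On it, transfer $\kappa\rho$ from $\mathbf n_{a_0}$ to $\mathbf n_a$.
\end{itemize}
These probabilities sum to at most $6|A|m^3/\kappa\le\delta$, so the events can be chosen disjoint. The transfers preserve \eqref{eq:alloc}. They yield $\E\mathbf n_a=y_a\mathbf g$ for $a\neq a_0$, and hence also for $a_0$.

A transfer takes whole pieces from the action that holds them all. So each piece still has coefficient $\kappa$ in exactly one $\mathbf n_a$, and $0$ in the others. Recommend that action to the population of the piece.

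The coefficient of any unit in $\mathbf n_a$ is an integer that differs from $Ty_a$ by at most
\[
|A|m+6\kappa+\kappa m\le2m^5\le\delta T/2 .
\]
So the coefficients of that unit, divided by $T$, form a flow with denominator $L2^J$ and positive coordinates at least $\delta/2\ge J/L$. Realize this flow within the group of the unit, using Lemma~\ref{le:halve}.

The mass that is told $a$ is $w(\mathbf n_a)/(RH)=y_a$. Since $\E\mathbf n_a=y_a\mathbf g$, every population is told $a$ with probability $y_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
(a) Draw $(\theta,Y)$ from $\mu$ and realize $Y$ with the sizes of Proposition~\ref{pr:sizes}. Lemma~\ref{le:fair} applies with $X=Y$. It shows that every BWE has $\E M_\theta(Y,Z)=0$, hence $Z=Y$.

(b) Apply Carath\'eodory's theorem in each state. It gives an outcome with finite support that has the same integrals as $\mu$ of $\psi$ and of all the functions $y_a(u_a-u_b)$. This outcome is a BCWE, so we may assume that $\mu$ has finite support.

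Let $N=\lfloor(K/9)^{K/2}\rfloor$. Draw $(\theta,Y)$ from $\mu$, and let $X$ be the $N$-rounding of $Y$. The number of possible values of $X$ is bounded independently of $K$. For large $K$, their positive coordinates are bounded away from zero. Realize $X$ by Proposition~\ref{pr:sizes}. Then $\Prob(\tau^k=a\mid\theta,Y)=Y_a$ and $|X-Y|\le\sqrt{|A|}/N$. The BWE outcome is unique by Lemma~\ref{le:set}(ii). If $c'$ is a Lipschitz constant of $u$, Lemma~\ref{le:fair} gives
\[
c\,\E|Z-Y|^2\le\frac{c'\sqrt{|A|}}N\,\E|Z-Y| .
\]
By the Cauchy--Schwarz inequality, $\E|Z-Y|\le c'\sqrt{|A|}/(cN)$. The claim follows because $\psi$ is Lipschitz and $p$ has full support.
\end{proof}

\subsection{The Lower Bound}

By Hadamard's inequality, a $0/1$ matrix of order at most $K+1$ has determinant at most
\[
\Lambda_K=(K+2)^{(K+2)/2}\,2^{-K-1}=o\bigl((K/3)^{K/2}\bigr)
\]
in absolute value; this is the form used by \citet{HIPT}. Let $\Q_K$ be the set of rationals with least denominator at most $\Lambda_K$. These sets increase with $K$.

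\begin{lemma}\label{le:gap}
Let $\xi$ be a random vector in $\{0,1\}^K$ with $\E\xi=x\one$, and let $\gamma\in\R^K$ have coordinates summing to one. Then $\E|\ip\gamma\xi-x|\ge\dist(x,\Q_K)$.
\end{lemma}

\begin{proof}
The laws on $\{0,1\}^K$ with mean $x\one$ form a polytope, on which the left side is linear. So we may assume that the law $\lambda$ of $\xi$ is a vertex. Its support $F$ is then affinely independent.

The numbers $x'$ for which $x'\one$ lies in the convex hull of $F$ form an interval containing $x$. Its endpoints are attained at basic solutions of
\[
\sum_{v\in F}\lambda'_vv-x'\one=0,\qquad\sum_{v\in F}\lambda'_v=1,\qquad\lambda'\ge0,\ x'\ge0 .
\]
This system has $K+1$ equations, and its matrix is $0/1$ up to the sign of one column. By Cramer's rule, both endpoints belong to $\Q_K$.

Let $\eta=\dist(x,\Q_K)$. Then $x\pm\eta$ lie in the interval, so there are laws $\lambda^\pm$ on $F$ with means $(x\pm\eta)\one$. Affine independence gives $\lambda=(\lambda^++\lambda^-)/2$. Under $\lambda^\pm$, the variable $\ip\gamma\xi-x$ has mean $\pm\eta$. Its expected absolute value under $\lambda$ is therefore at least $\eta$.
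\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lower}]
Consider a BWE with $K$ populations, total flow $Z$ and error $\varepsilon$. We show that
\begin{equation}\label{eq:dioph}
\dist(r,\Q_K)\le8\varepsilon .
\end{equation}
Let $\xi_k=1$ if the realized type of population $k$ uses $b$, and $\xi_k=0$ otherwise. Then $Z_b\le\ip\gamma\xi$, and the equilibrium conditions give $\E[\xi_ku_b(Z,\theta)]\ge0$. Since $u_b(Z,0)=-1-(Z_b-r)$ and $u_b(Z,1)=r+(1-Z_b)$, we obtain
\[
\Prob(\xi_k=1\mid\theta=0)\le x:=r+2\varepsilon\qquad\text{for every }k .
\]
If $x\ge1$, then \eqref{eq:dioph} holds because $1\in\Q_K$. Otherwise, condition on state $0$, and randomly raise coordinates of $\xi$ to get a binary vector $\xi'\ge\xi$ with mean $x\one$. The variable $\ip\gamma{\xi'}$ has mean $x$ and is at least $Z_b$. Thus
\[
\E|\ip\gamma{\xi'}-x|=2\E(x-\ip\gamma{\xi'})^+\le2\E(x-Z_b)^+\le6\varepsilon .
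\]
Lemma~\ref{le:gap} now gives \eqref{eq:dioph}. Taking $\varepsilon=0$ proves (a).

For (b), let $U_K$ be the open set of $r$ with $\dist(r,\Q_K)>8(3/K)^{K/2}$. Fix a rational $i/j\in(0,1)$. Every other element of $\Q_K$ is at distance at least $1/(j\Lambda_K)$ from it. So $i/j+1/(2j\Lambda_K)$ is at distance at least $1/(2j\Lambda_K)$ from $\Q_K$, and it belongs to $U_K$ for large $K$. Hence $\bigcup_{K\ge n}U_K$ is open and dense for each $n$. The intersection of these sets is residual, and \eqref{eq:dioph} gives the claim on it.
\end{proof}

\appendix
\section{List of Symbols and Acronyms}

\begin{tabular}{ll}
$A,\ \Theta,\ \Y$ & actions, states, flows\\
$S_{ab}(\mu)$ & slack in the obedience constraint $(a,b)$\\
$K,\ \gamma^k,\ \tau^k$ & number of populations, their sizes, their types\\
$g_t,\ G_t(a,b)$ & masses chosen by type $t$, and its gain from $a$ over $b$\\
$\alpha_j,\ X^j$ & mass and flow of block $j$ in a canonical structure\\
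$M_\theta,\ \sim_\theta$ & monotonicity gap, and equivalence of flows\\
$\Lambda_K,\ \Q_K$ & determinant bound, and rationals with denominator at most $\Lambda_K$\\
BCWE & Bayes correlated Wardrop equilibrium\\
BWE & Bayesian Wardrop equilibrium
\end{tabular}

\end{document}
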